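# Control estimates for zeroth-order operators from one elliptic weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the control estimates and the damping theorem of Christianson, Wang and Wang for zeroth-order pseudodifferential operators with Morse–Smale dynamics. The Hahn–Banach theorem supplies an everywhere elliptic weight, and one commutator with this weight gives both control estimates. The proof uses no propagation of singularities, radial estimates or covering arguments along the flow. It also gives a sufficient condition for the estimates in any dimension and for any flow.

## 1. Introduction

### Setting

Let $M$ be a closed manifold with a smooth positive density $dm$. Write $\Psi^m$ for the classical pseudodifferential operators of order $m$, $\sigma$ and $\operatorname{sub}$ for the principal and subprincipal symbols, and $\|\cdot\|_s$ for the $H^s$ norm. Throughout,
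$$
\mathbf P=P+iQ\in\Psi^0,\qquad P=P^*,\quad Q=Q^*,\qquad p=\sigma(P),\quad q=\sigma(Q)\le 0 .
$$
We identify functions on $S^*M=\{|\xi|=1\}$ with functions homogeneous of degree $0$ on $T^*M\setminus0$. Then $V=|\xi|H_p$ is a vector field on $S^*M$, whose flow preserves the sets $S_\lambda=\{p=\lambda\}\subset S^*M$. Define two real functions on $S^*M$ by
$$
h=H_p|\xi|,\qquad \ell=|\xi|\operatorname{sub}Q .
$$
The function $\ell$ is written $|\xi|q_{-1}$ in [CWW]; see the appendix. That paper assumes:

**(MS)** $\dim M=2$, $0$ is a regular value of $p$, and $V$ is Morse–Smale without zeros on $S_0$. That is, there are finitely many closed orbits (*cycles*), all hyperbolic, and every orbit tends to a cycle in each time direction.

By structural stability [PdM, Ch. 4], the same holds on $S_\lambda$ for small $|\lambda|$, and the cycles depend continuously on $\lambda$. Let $\gamma_+(\lambda)$ be the union of the attracting cycles and $\gamma_-(\lambda)$ the union of the repelling ones.

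### Known results

Here are the two theorems of Christianson, Wang and Wang.

**Theorem 1** ([CWW, Theorem 1]). *Assume (MS). Let $X\in\Psi^0$ be elliptic at some point of each attracting cycle of $S_0$ (case $+$), or at some point of each repelling cycle of $S_0$ (case $-$). There is $\delta>0$ with the following property. Let $s,N\in\mathbb R$, let $I\subset[-\delta,\delta]$ be compact, and suppose that for all $\lambda\in I$*
$$
s+\tfrac12>\sup_{\gamma_-(\lambda)}(-\ell/h)\quad(\text{case }+),\qquad
s+\tfrac12<\inf_{\gamma_+(\lambda)}(-\ell/h)\quad(\text{case }-). \tag{1}
$$
*Then there is $C$ such that, whenever $\operatorname{Re}\omega\in I$, $\operatorname{Im}\omega\ge0$ and $u\in C^\infty(M)$,*
$$
\|u\|_s\le C\|Xu\|_s+C\|(\mathbf P-\omega)u\|_{s+1}+C\|u\|_{-N}. \tag{2}
$$

As in [CWW], the quotient in (1) presupposes $h\ne0$ on the cycles concerned, except that it is read as $0$ when $\ell\equiv0$.

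**Theorem 2** ([CWW, Theorem 2]). *Assume (MS), and let $\mathbf P=P-i\chi$ with $0\le\chi\in C^\infty(M)$. Suppose that $\chi$ is positive somewhere on the projection to $M$ of each attracting cycle of $S_0$, and that $\mathbf P$ is injective on $L^2$. Then for $f\in C^\infty(M)$ the solution of*
$$
(i\partial_t-\mathbf P)u=f,\qquad u(0)=0,
$$
*is bounded in $L^2$ for $t\ge0$.*

These statements make two phrases of [CWW] precise: the uniformity in $\omega$, and the condition on $\chi$. The appendix shows that the broader readings are false.

The only earlier proof we know is the one in [CWW], which builds on Dyatlov–Zworski [DZ1]. It combines:

- propagation of singularities and microlocal elliptic estimates;
- a radial source estimate, which needs a monotone cutoff, the sharp Gårding inequality and a further propagation step;
- a separate radial sink estimate;
- two covering lemmas, one for each case, which join these estimates.

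Theorem 2 is then deduced from finiteness of the point spectrum, a regularity lemma and a limiting absorption principle.

### What is new

We replace this scheme by a direct proof of the following criterion. Put
$$
K_\lambda=\{z\in S^*M:\ p(z)=\lambda,\ q(z)=0,\ \sigma(X)(z)=0\}.
$$
This is the part of $S_\lambda$ that is neither damped nor observed.

**Theorem 3.** *Let $M$ have any dimension, and let $X\in\Psi^0$, $s,N\in\mathbb R$, and $I\subset\mathbb R$ be compact. Suppose that*
$$
\int\big(\ell+(s+\tfrac12)h\big)\,d\mu<0 \tag{3}
$$
*for every $\lambda\in I$ and every $V$-invariant probability measure $\mu$ supported in $K_\lambda$. Then (2) holds uniformly for $\operatorname{Re}\omega\in I$, $\operatorname{Im}\omega\ge0$.*

The estimate (2) is global, so the commutant need not be localized. If it is elliptic everywhere, the sign condition on the commutator is a linear inequality for the logarithm of its symbol. Convex duality solves this inequality, and sources, sinks and connecting orbits need no separate treatment.

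The proof also covers a point left open in [CWW, §2], where $\sqrt{-q}$ is taken to be smooth. A function such as $\sin^2x_1+\sin^2x_2$ has no smooth square root. Section 4 handles general $q\le0$, and is needed only for that purpose.

**Credit.** Global escape functions for self-adjoint zeroth-order operators are due to Colin de Verdière and Saint-Raymond [CS, C]. Theirs change sign, are glued from local constructions, and are used through Mourre theory. Elliptic weights that average a damping term appear in Sjöstrand [Sj]. Averaged thresholds for local radial estimates appear in [DZ2, Appendix E]. The duality in Lemma 4 is a standard argument going back to Sullivan [Su]. Lemma 5 is a weak form of Melin's inequality [M]. We prove both lemmas.

### Tools

We use the basic symbol calculus [H, §18.1], with $\{a,b\}=H_ab$ and $\sigma([A,B])=\frac1i\{\sigma(A),\sigma(B)\}$. We also use the elementary Gårding inequality: if $E=E^*\in\Psi^{2s}$ and $\sigma(E)>0$, then for some $c>0$
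$$
c\|u\|_s^2\le\langle Eu,u\rangle+C\|u\|_{-N}^2. \tag{4}
$$
Indeed, $E=F^*F$ modulo $\Psi^{2s-1}$ with $F\in\Psi^s$ elliptic, and interpolation absorbs the error $O(\|u\|_{s-1/2}^2)$.

## 2. Proof of Theorem 3

**Lemma 4.** *Let $K\subset S^*M$ be compact and let $a\in C(K;\mathbb R)$. Suppose $\int a\,d\mu<0$ for every $V$-invariant probability measure $\mu$ supported in $K$. Then $a+V\phi<0$ on $K$ for some $\phi\in C^\infty(S^*M;\mathbb R)$.*

*Proof.* Otherwise the affine subspace $\{(a+V\phi)|_K\}$ of $C(K;\mathbb R)$ misses the open convex cone of strictly negative functions. By Hahn–Banach, some nonzero continuous functional $\mu$ is $\le0$ on the cone and $\ge0$ on the affine subspace.

The first property makes $\mu$ a positive measure on $K$, which we normalize. The second, applied to all real multiples of $\phi$, gives $\int V\phi\,d\mu=0$ for every $\phi$, and $\int a\,d\mu\ge0$. If $\varphi_t$ is the flow of $V$, then
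$$
\frac{d}{dt}\int\phi\circ\varphi_t\,d\mu=\int V(\phi\circ\varphi_t)\,d\mu=0 .
$$
So $\mu$ is invariant, contradicting the hypothesis. ∎

**Lemma 5.** *If $0\le b\in C^\infty(S^*M)$ and $\eta>0$, there is an operator $B\ge0$ in $\Psi^0$ with $\sigma(B)=b$ and $|\operatorname{sub}B|<\eta$ on $S^*M$.*

If $b=\chi(x)$, take $B=\chi$. If $b$ has a smooth square root, take $B=F^*F$ with $\sigma(F)=\sqrt b$ and $\operatorname{sub}F=0$. The general case is proved in Section 4.

*Proof of Theorem 3.* If $|\omega|\ge1+\|\mathbf P\|_{H^s\to H^s}$, then $\|u\|_s\le\|(\mathbf P-\omega)u\|_s$, and (2) holds. By compactness, it therefore suffices to fix $\omega_0$ with $\lambda=\operatorname{Re}\omega_0\in I$ and $\operatorname{Im}\omega_0\ge0$, and to prove (2) uniformly for $\omega$ near $\omega_0$ with $\operatorname{Im}\omega\ge0$.

**The weight.** Lemma 4 gives $\phi$ and $\eta>0$ such that
$$
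\ell+(s+\tfrac12)h+V\phi\le-\eta\quad\text{on }K_\lambda .
$$
Take $B$ from Lemma 5 with $b=-q$. Then $Q+B\in\Psi^{-1}$, with principal symbol $\operatorname{sub}Q+\operatorname{sub}B$. Choose $G\in\Psi^{s+1/2}$ with principal symbol
$$
g=|\xi|^{s+1/2}e^{\phi},
$$
and put
$$
T=G^*(Q+B)G+\operatorname{Im}\big(G^*[G,\mathbf P]\big)\in\Psi^{2s},
$$
where $\operatorname{Im}A=(A-A^*)/2i$. This operator is self-adjoint and independent of $\omega$. Since $\sigma([G,\mathbf P])=iH_pg-H_qg$, on $S^*M$ we have
$$
\sigma(T)=e^{2\phi}\big(\ell+\operatorname{sub}B+(s+\tfrac12)h+V\phi\big).
$$
Thus $\sigma(T)<0$ on $K_\lambda$.

**The commutator.** From $G(\mathbf P-\omega)=(\mathbf P-\omega)G+[G,\mathbf P]$ we get the exact identity
$$
\operatorname{Im}\langle G(\mathbf P-\omega)u,Gu\rangle
=\langle Tu,u\rangle-\langle BGu,Gu\rangle-(\operatorname{Im}\omega)\|Gu\|_0^2 .
$$
Here $B\ge0$, $\operatorname{Im}\omega\ge0$, and $G^*G:H^{s+1}\to H^{-s}$ is bounded. Hence
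$$
-\langle Tu,u\rangle\le C\|(\mathbf P-\omega)u\|_{s+1}\|u\|_s. \tag{5}
$$

**Positivity.** Since $q\le0\le\operatorname{Im}\omega_0$, the function $|\sigma(X)|^2+|p+iq-\omega_0|^2$ can vanish only on $K_\lambda$. It therefore has a positive lower bound on the compact set $\{\sigma(T)\ge0\}\subset S^*M$. Write $\|u\|_s=\|Ju\|_0$ with $J\in\Psi^s$ elliptic. For large $\kappa$, the operator
$$
E=-T+\kappa X^*J^*JX+\kappa(\mathbf P-\omega_0)^*J^*J(\mathbf P-\omega_0)
$$
has everywhere positive principal symbol. By (4) and (5),
$$
\|u\|_s^2\le C\Big(\|(\mathbf P-\omega)u\|_{s+1}\|u\|_s+\|Xu\|_s^2+\|(\mathbf P-\omega_0)u\|_s^2+\|u\|_{-N}^2\Big).
$$
Finally, $\|(\mathbf P-\omega_0)u\|_s\le\|(\mathbf P-\omega)u\|_s+|\omega-\omega_0|\,\|u\|_s$. For small $|\omega-\omega_0|$, Young's inequality lets us absorb $\|u\|_s$ into the left side. This gives (2). ∎

## 3. Proofs of Theorems 1 and 2

Assume (MS) and let $|\lambda|$ be small. By Poincaré recurrence, an invariant probability measure on $S_\lambda$ is carried by the cycles. It is thus a convex combination of their normalized time measures. Condition (3) becomes
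$$
\int_\gamma\big(\ell+(s+\tfrac12)h\big)\,dt<0\quad\text{for every cycle }\gamma\subset K_\lambda. \tag{6}
$$

We also have
$$
\int_\gamma h\,dt>0\ \text{ if $\gamma$ is attracting},\qquad \int_\gamma h\,dt<0\ \text{ if $\gamma$ is repelling}. \tag{7}
$$
To see this, as in [C, §3], put $\rho=|\xi|$. The Liouville density on the cone $p^{-1}(\lambda)$ is homogeneous of degree $2$, so it equals $\rho\,d\rho\,d\nu$ for a smooth positive density $\nu$ on $S_\lambda$. It is preserved by $H_p=h\partial_\rho+\rho^{-1}V$, which means that $\operatorname{div}_\nu V=-h$. By Liouville's formula, the derivative of the return map of $\gamma$ has modulus $\exp(-\int_\gamma h\,dt)$. Hyperbolicity now gives (7).

*Proof of Theorem 1.* Choose $\delta$ so that the Morse–Smale property and the hypothesis on $X$ persist on $S_\lambda$ for $|\lambda|\le\delta$. Let $\lambda\in I$, and let $\gamma\subset K_\lambda$ be a cycle. Then $\gamma$ is repelling in case $+$ and attracting in case $-$.

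If $\ell\equiv0$, then (1) and (7) give (6) at once. Otherwise $h$ does not vanish on $\gamma$, so by (7) it is negative there in case $+$ and positive in case $-$. Multiplying (1) by $h$ gives $\ell+(s+\frac12)h<0$ on $\gamma$ in both cases. So (6) holds, and Theorem 3 applies. ∎

Condition (6) is weaker than the hypotheses of Theorem 1. It involves only averages, and it imposes nothing on a cycle that is damped or observed somewhere.

*Proof of Theorem 2.* Take $X=0$, $s=0$ and $I=\{0\}$. Here $\ell=0$ and every cycle in $K_0$ is repelling, so (7) gives (6). By Theorem 3,
$$
\|v\|_0\le C\|(\mathbf P-i\varepsilon)v\|_1+C\|v\|_{-1}\qquad(\varepsilon\ge0,\ v\in C^\infty). \tag{8}
$$
For $\varepsilon>0$ we have $\operatorname{Im}(\mathbf P-i\varepsilon)\le-\varepsilon$. So $\mathbf P-i\varepsilon$ is elliptic, and it is invertible on $L^2$ by Lax–Milgram. Hence $v_\varepsilon=(\mathbf P-i\varepsilon)^{-1}f$ is smooth.

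Suppose $\|v_\varepsilon\|_0\to\infty$ as $\varepsilon\to0$. Along a sequence, $v_\varepsilon/\|v_\varepsilon\|_0$ converges to some $w$, weakly in $L^2$ and strongly in $H^{-1}$. Then $\mathbf Pw=0$, while (8) gives $1\le C\|w\|_{-1}$. This contradicts injectivity.

So $v_\varepsilon$ is bounded along some sequence $\varepsilon\to0$, and a weak limit $v\in L^2$ solves $\mathbf Pv=f$. Since $\mathbf P$ is bounded, the evolution equation has the unique solution $u(t)=y(t)-v$, where $y(t)=e^{-it\mathbf P}v$. Finally,
$$
\frac d{dt}\|y\|_0^2=-2\langle\chi y,y\rangle\le0,
$$
so $\|u(t)\|_0\le2\|v\|_0$ for all $t\ge0$. ∎

## 4. Proof of Lemma 5 for general $b$

We split off squares, as in [FP], and quantize the remainder with Gaussian wave packets, as in [CF]. Identify $u$ with the half-density $u\,dm^{1/2}$. In a chart, an operator with full symbol $a_0+a_{-1}+\cdots$ has subprincipal symbol $a_{-1}-\frac1{2i}\sum_j\partial_{x_j}\partial_{\xi_j}a_0$. The standard rules are
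$$
\operatorname{sub}A^*=\overline{\operatorname{sub}A},\qquad
\operatorname{sub}(AA')=\sigma(A)\operatorname{sub}A'+\sigma(A')\operatorname{sub}A+\tfrac1{2i}\{\sigma(A),\sigma(A')\}.
$$
For real $f\in C^\infty(S^*M)$, choose $F_f\in\Psi^0$ with principal symbol $f$ and subprincipal symbol $0$. The rules give
$$
\sigma(F_f^*AF_f)=f^2\sigma(A),\qquad \operatorname{sub}(F_f^*AF_f)=f^2\operatorname{sub}A. \tag{9}
$$

**Step 1: reduction to a point.** It suffices to find, for each $z\in S^*M$, an operator $B_z\ge0$ in $\Psi^0$ with $\sigma(B_z)=b$ near $z$ and $\operatorname{sub}B_z(z)=0$. Indeed, take a finite partition of unity $\sum c_j^2=1$, with $c_j$ supported where $\sigma(B_{z_j})=b$ and $|\operatorname{sub}B_{z_j}|<\eta$. By (9), $B=\sum F_{c_j}^*B_{z_j}F_{c_j}$ has the required properties.

**Step 2: splitting off squares.** Near $z$ we can write $b=\sum f_j^2+b_0$, where the $f_j$ are smooth and real, and $b_0\ge0$ vanishes at $z$ together with its first and second derivatives.

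This is clear if $b(z)>0$, or if $b$ and its Hessian both vanish at $z$. Otherwise choose coordinates $(t,y)$ with $\partial_t^2b(z)>0$, and solve $\partial_tb(\tau(y),y)=0$ by the implicit function theorem. Taylor's formula gives
$$
b(t,y)=e(t,y)\,(t-\tau(y))^2+b(\tau(y),y)
$$
with $e$ smooth and positive. The first term is a smooth square. The second is a nonnegative function of fewer variables, so induction applies.

After multiplying by cutoffs, we may assume that the $f_j$ and $b_0$ are globally defined and that $b_0$ is supported over a chart.

**Step 3: the remainder.** Work in that chart. Let $n=\dim M$, let $\rho$ be the Euclidean length of $\xi$, and cut off $b_0$ near $\xi=0$. Let $\psi$ be a real cutoff in the chart, equal to $1$ near the base point of $z$. Define $W$ by the kernel $(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}k(x,y,\xi)\,d\xi$, where
$$
k(x,y,\xi)=\psi(x)\psi(y)\Big(\frac\rho\pi\Big)^{n/2}\int e^{-\rho|x-w|^2/2}\,e^{-\rho|y-w|^2/2}\,b_0(w,\xi)\,dw .
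$$
Then $W\ge0$, because $\langle Wu,u\rangle$ is the integral of
$$
\Big|\int e^{-iy\cdot\xi-\rho|y-w|^2/2}\psi(y)u(y)\,dy\Big|^2
$$
against a nonnegative measure in $(w,\xi)$. Completing the square gives
$$
k=\psi(x)\psi(y)\,e^{-\rho|x-y|^2/4}\,\tilde b\big(\tfrac{x+y}2,\xi\big),\qquad \tilde b=e^{\Delta_x/(4\rho)}b_0 .
$$
The heat flow of a test function is smooth up to time $0$, so $\tilde b$ is a classical symbol, with expansion $b_0+\frac1{4\rho}\Delta_xb_0+\cdots$.

The amplitude $k$ lies in $S^0_{1,1/2}$: each $\xi$-derivative gains $\rho^{-1}$, and each $x$- or $y$-derivative costs at most $\rho^{1/2}$. For such amplitudes, the full symbol of $W$ has the usual expansion [Sh, Theorem 3.1]
$$
\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha D_y^\alpha k\big|_{y=x}.
$$
At $y=x$, a derivative of order $j$ of the Gaussian is a constant times $\rho^{j/2}$, and it vanishes for odd $j$. So the term with index $\alpha$ is a classical symbol of order at most $-\lceil|\alpha|/2\rceil$.

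It follows that $W\in\Psi^0$ and $\sigma(W)=\psi^2b_0$. Only terms with $|\alpha|\le2$ contribute to $\operatorname{sub}W$, which is therefore a linear combination of derivatives of $b_0$ of order at most $2$. These vanish at $z$. By (9) with $A=1$, the operator $B_z=\sum F_{f_j}^*F_{f_j}+W$ is as required in Step 1. ∎

## Appendix. The formulation in [CWW]

Nothing here is used in the proofs. We check that Theorems 1 and 2 lose nothing from the original statements.

**The lower-order symbol.** In [CWW], $q_{-1}$ is the principal symbol of $Q-\operatorname{Op}(q)\in\Psi^{-1}$, with $q$ cut off near $\xi=0$. For the usual quantization patched from charts, $\operatorname{sub}\operatorname{Op}(q)$ is purely imaginary, since $q$ is real. Thus $\operatorname{Re}q_{-1}=\operatorname{sub}Q$, and only this real part can enter a threshold.

The next two examples use the operator $P=\langle D\rangle^{-1}D_{x_2}-\frac12\cos x_1$ on $\mathbb T^2$ from [CWW, §1.3]. Its cycles lie in $\{\xi_2=0,\ \cos x_1=-2\lambda\}$ and are repelling when $\xi_1\sin x_1>0$. On functions of $x_1$, it acts as multiplication by $-\frac12\cos x_1$.

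**Uniformity in $\omega$.** In [CWW] the constant is said to be independent of $\omega$, although (1) depends on $\operatorname{Re}\omega$. Theorem 1 gives one constant for the whole half-strip whenever (1) holds on all of $[-\delta,\delta]$. There can be no general uniformity on approaching a point where (1) fails.

To see this, take
$$
Q=\operatorname{Re}(\langle D\rangle^{-1}\cos x_1),\qquad X=2-\sin x_1-\langle D\rangle^{-1}D_{x_1},\qquad s=-\tfrac12,\qquad N=1 .
$$
This is case $+$, and (1) holds for all small $\lambda>0$. A uniform constant would give (2) at $\omega=0$. Put $y=x_1-\pi/2$ and $u_r=\sum_{k\ge0}r^ke^{iky}$, with $r\uparrow1$. Then $\|u_r\|_{-1/2}\to\infty$, while $\|u_r\|_{-1}$ and $\|(1-e^{iy})u_r\|_{1/2}$ stay bounded. Both $\cos x_1$ and $1-\sin x_1$ are smooth multiples of $1-e^{iy}$, and $1-k/\langle k\rangle=O(k^{-2})$. So $\|\mathbf Pu_r\|_{1/2}$ and $\|Xu_r\|_{-1/2}$ stay bounded, contradicting (2).

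**The damped region.** Our hypothesis on $\chi$ is the one announced just before [CWW, Theorem 2] and used in its proof. The displayed statement there uses $\operatorname{supp}\chi$, which must be read as $\{\chi>0\}$.

For example, $\chi=\cos^2x_1$ has full support and makes $\mathbf P$ injective. For $f=1$ the solution is $u(t)=(e^{-itm}-1)/m$, where $m=-\frac12\cos x_1-i\cos^2x_1$. It converges almost everywhere to $-1/m\notin L^2$, so $\|u(t)\|_0\to\infty$ by Fatou's lemma.
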